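\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\newcommand{\MAL}{\textsc{MAL}}
\newcommand{\MR}{\textsc{Min-Rep}}
\newcommand{\LC}{\textsc{Label Cover}}
\newcommand{\opt}{\mathrm{opt}}

\begin{document}

\title{Twice the radius is the complexity threshold\\ for minimum aged labelings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \textsc{Min.~Aged Labeling} (\MAL) we are given a connected undirected graph on $n$ vertices and an age bound $a$. The task is to place as few time-labels from $\{1,\dots,a\}$ as possible on the edges so that the graph becomes temporally connected. Klobas, Mertzios, Molter, and Spirakis proved that \MAL\ is NP-complete when $a$ equals the diameter $d$. They asked for which $a$ between $d$ and twice the radius $r$ it is tractable. Later inapproximability results also require $a=d$.

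We determine the complexity of \MAL\ for every fixed triple $(r,d,a)$ with $a\ge d$. (i)~If $3\le a<2r$, then \MAL\ is NP-hard to approximate within any polylogarithmic factor, and it has no $2^{\log^{1-\varepsilon}n}$-approximation unless NP has quasi-polynomial algorithms. This includes the extreme case $a=2d-1$. (ii)~If $a\ge 2r$, then an optimum labeling can be computed in polynomial time. More generally, for fixed $a$ and $c$ we can decide in polynomial time whether $2n+c$ labels suffice. Together with the known case $a=2$, this shows that, unless $\mathrm{P}=\mathrm{NP}$, the intractable triples are exactly those with $2\le a<2r$.
\end{abstract}

\section{Introduction}

Suppose that the links of a network can be switched on at discrete times, that each activation has unit cost, and that every node must hear from every other node before a deadline. We study the complexity of finding a cheapest schedule, using the model of Kempe et al.~\cite{KKK} with several labels per edge~\cite{MMS}.

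\begin{definition}[temporal graph]
A \emph{labeling} $\lambda$ of a graph $G=(V,E)$ gives each edge $e$ a finite set $\lambda(e)$ of positive integers. The pair $(G,\lambda)$ is a \emph{temporal graph}. Its \emph{cost} is $|\lambda|=\sum_e|\lambda(e)|$ and its \emph{age} is its largest label. A pair $(e,t)$ with $t\in\lambda(e)$ is a \emph{time-edge}.
\end{definition}

\begin{definition}[temporal path]
Time-edges $(e_1,t_1),\dots,(e_j,t_j)$ form a \emph{temporal path} if $e_1,\dots,e_j$ is a path and $t_1<\dots<t_j$. A vertex $u$ \emph{reaches} $v$ if some temporal path, possibly empty, leads from $u$ to $v$. A temporal graph is \emph{temporally connected} if each vertex reaches all vertices.
\end{definition}

Let $\kappa(G,a)$ be the least cost of a temporally connected labeling of $G$ with age at most $a$. Computing it is the problem \textsc{Min.~Aged Labeling} (\MAL). We write $n$, $r$, and $d$ for the order, radius, and diameter of $G$. A solution exists if and only if $a\ge d$.

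Without an age bound this is the classical gossip problem. The optimum is then $2n-4$ if $G$ contains a $C_4$ and $2n-3$ otherwise~\cite{Bumby,KS,KMMS}. With an age bound, Mertzios et al.~\cite{MMS} proved APX-hardness on directed graphs. The main theorem of Klobas et al.~\cite{KMMS} states that \MAL\ is NP-complete on undirected graphs; their reduction has $a=d=10$. They asked for which $a$ in the range $d\le a\le 2r$ one can compute $\kappa(G,a)$ efficiently, and they singled out $a=d+1$ and $a=2r-1$.

The closest later work is by Carnevale, D'Angelo, and Olsen~\cite{CDO}. For $a=d=2$ they showed that the best achievable approximation ratio is $\Theta(\log n)$ unless $\mathrm P=\mathrm{NP}$. For fixed $a=d\ge3$ they excluded the ratio $2^{\log^{1-\varepsilon}n}$ unless NP has quasi-polynomial algorithms. They also gave approximations with polynomial ratios that improve as $a$ grows, an algorithm with additive error $2$ for $a\ge2r$, and an exact algorithm for $a\ge2d+2$. They list hardness in the whole range $d<a<2d+2$ as open. Recently Hovav~\cite{Hovav} obtained constant ratios for $a\ge(1+\varepsilon)d$ in graphs of bounded doubling dimension.

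The known reductions use $a=d$ to force certain pairs of vertices to communicate along shortest paths. When $a=2d-1$ there is no such control. Every pair is joined by a path of about half the allowed length, and a reduction has to prove that all these short paths are of little use. We do so with a spectral argument. We first build a hard instance of diameter $a$. We then add a graph that lowers the diameter to at most $\lfloor a/2\rfloor+1$, but whose sparse subgraphs all have small spectral norm. In a cheap solution the added edges can serve only a negligible share of the pairs.

\medskip
\noindent\textbf{Our contribution and road-map.}
We classify \MAL\ for all fixed values of the radius, the diameter, and the age (Theorem~\ref{thm:dichotomy}).

In Section~\ref{sec:hard} we treat every triple with $r\le d\le a<2r$ and $a\ge3$. We give a deterministic reduction from \MR\ that preserves the optimum up to scaling and a constant factor. It follows that \MAL\ is NP-hard to approximate within $\log^c n$ for every $c$, and hard to approximate within $2^{\log^{1-\varepsilon}n}$ under quasi-polynomial reductions (Theorem~\ref{thm:hard}). Under the Projection Games Conjecture the factor becomes a power of $n$. In particular, both $\kappa(G,d+1)$ and $\kappa(G,2r-1)$ are NP-hard to compute.

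In Section~\ref{sec:alg} we prove that, for fixed $a$ and $c$, an optimum labeling can be found in polynomial time whenever $\kappa(G,a)\le2n+c$ (Theorem~\ref{thm:alg}). This solves \MAL\ exactly for every fixed $a\ge2r$. The concluding remarks of the arXiv version of~\cite{KMMS} state that the gossip formula already gives $\kappa(G,2r)$, but this is not always so. In a star with at least two leaves and $a=2$, every edge needs both labels, and hence $\kappa(G,2r)=2n-2$.

Section~\ref{sec:prelim} collects the tools, including the graph used to lower the diameter.

\section{Preliminaries and notation}\label{sec:prelim}

Input graphs are simple, undirected, and connected, with at least two vertices. We write $[j]=\{1,\dots,j\}$. A triple $(r,d,a)$ of positive integers is \emph{admissible} if $r\le d\le2r$ and $d\le a$. Each admissible triple defines the following problem and its minimization version.

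\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
$\MAL(r,d,a)$\\[1mm]
\textbf{Input:} A graph $G$ of radius $r$ and diameter $d$, and an integer $k$.\\
\textbf{Question:} Is $\kappa(G,a)\le k$?
\end{minipage}}
\end{center}

Let $\mu(G,a)$ be the least number of edges in a spanning subgraph of $G$ of diameter at most $a$.

\begin{observation}[\cite{CDO}]\label{obs:mu}
$\mu(G,a)\le\kappa(G,a)\le a\,\mu(G,a)$.
\end{observation}

\begin{proof}
The labeled edges of a solution form a spanning subgraph of diameter at most $a$. Conversely, we may put all labels of $[a]$ on every edge of such a subgraph.
\end{proof}

We identify a graph $H$ with its adjacency matrix and write $\|H\|$ for the spectral norm. This norm is monotone on nonnegative matrices. For such a matrix it is at most the geometric mean of the largest row sum and the largest column sum. A graph with $m$ edges has norm at most $\sqrt{2m}$. A disjoint union of stars with $j$ leaves each has norm $\sqrt j$. In particular, all degrees of $H$ are at most $\|H\|^2$.

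\subsection{The problem \MR}

We use the following form of a problem of Kortsarz~\cite{Kortsarz}. An instance $I$ has variables $1,\dots,N$, where $N\ge2$, and an alphabet $\Sigma$. For all $x\ne y$ it has a nonempty relation $R_{xy}\subseteq\Sigma^2$, and $R_{yx}$ is the transpose of $R_{xy}$. A \emph{cover} is a family of lists $L(x)\subseteq\Sigma$ such that $L(x)\times L(y)$ meets $R_{xy}$ for all $x\ne y$. The least total size of the lists in a cover is $\opt(I)$. Thus $N\le\opt(I)\le N|\Sigma|$.

Its hardness comes from \LC. An instance of \LC\ is a bipartite multigraph with a binary constraint over a common alphabet on every edge. Its \emph{value} is the largest fraction of constraints satisfied by one assignment of symbols to the vertices.

\begin{theorem}[\cite{DS} for (a), \cite{ALMSS,Raz} for (b)]\label{thm:lc}
Consider the task of distinguishing \LC\ instances of size $\nu$ and value $1$ from those of value at most $1/g(\nu)$.
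\begin{enumerate}[label=(\alph*),nosep]
\item For every $c>0$, the task is NP-hard for $g(\nu)=\log^c\nu$.
\item For every $\varepsilon\in(0,1)$, it has no polynomial-time algorithm for $g(\nu)=2^{\log^{1-\varepsilon}\nu}$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\mathrm{polylog}\,n})$.
\end{enumerate}
\end{theorem}

The Projection Games Conjecture~\cite{Moshkovitz} implies NP-hardness for $g(\nu)=\nu^c$ with some $c>0$. In all three cases we may assume that the constraints between any two given vertices can be satisfied together, since otherwise the value is visibly below $1$. The next lemma is standard.

\begin{lemma}\label{lem:minrep}
From such a \LC\ instance one can compute in polynomial time a \MR\ instance $I$ such that $\opt(I)=N$ if the value is $1$, and $\opt(I)\ge N\sqrt g$ if the value is at most $1/g$.
\end{lemma}

\begin{proof}
Take $\deg(v)$ copies of each vertex $v$ as variables. A copy of $u$ and a copy of $v$ must satisfy all constraints between $u$ and $v$, if there are any. A satisfying assignment gives a cover of size $N$. Given a cover of size $\theta N$, let $L(v)$ be the shortest list among the copies of $v$. The average of $|L(u)|+|L(v)|$ over the edges $uv$ is at most $2\theta$. Uniformly random symbols from these lists satisfy $uv$ with probability at least $4/(|L(u)|+|L(v)|)^2$. By convexity the value is at least $1/\theta^2$.
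\end{proof}

\subsection{Graphs of small diameter whose sparse subgraphs have small norm}

The next construction is a Cayley graph analyzed by character sums, in the manner of Chung~\cite{Chung}. We use Weil's bound~\cite{Weil}: if $p$ is prime and $f\in\mathbb F_p[z]$ has degree $j$ with $1\le j<p$, then $|\sum_{z\in\mathbb F_p}e^{2\pi i f(z)/p}|\le(j-1)\sqrt p$.

\begin{lemma}\label{lem:X}
Fix $\ell\ge2$. For every $n\ge2$ one can construct, in time polynomial in $n$, a graph $X$ on $n$ vertices such that
\begin{enumerate}[label=(\alph*),nosep]
\item $X$ has diameter at most $\ell$ and maximum degree $O(n^{1/\ell}\log n)$;
\item for every $K\ge1$, each subgraph $Y$ of $X$ with at most $Kn$ edges satisfies
\[\|Y\|=O\big(\sqrt K\,n^{1/(2\ell)}\log^2n\big).\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Bertrand's postulate there is a prime $p>\ell$ with $n\le p^\ell=O(n)$. Let $\Gamma=\mathbb F_p^\ell$ and $P=\{(z,z^2,\dots,z^\ell):z\in\mathbb F_p\}$. By Newton's identities, a sum of $\ell$ elements of $P$ determines its summands up to order. So the set $\ell P$ of these sums has size at least $|\Gamma|/\ell!$. By averaging, any subset of $\Gamma$ has at least a $1/\ell!$ fraction of its elements in some translate of $\ell P$. Choosing translates greedily, we find a set $B$ of size $O(\log n)$ with $0\in B$ and $\ell P+B=\Gamma$.

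Let $A$ be the Cayley multigraph of $\Gamma$ with generators $\pm(u+b)$, where $u\in P$ and $b\in B$. Its degree is $\Delta=2p|B|$ and its diameter is at most $\ell$. Its eigenvectors are the characters $\chi$ of $\Gamma$, with eigenvalues $2\,\mathrm{Re}\big(\sum_{u\in P}\chi(u)\sum_{b\in B}\chi(b)\big)$. Writing $J$ for the all-ones matrix, Weil's bound gives
\[
\big\|A-\tfrac{\Delta}{|\Gamma|}J\big\|\le\eta:=2\ell|B|\sqrt p .
\]
Partition $\Gamma$ into $n$ nonempty classes of size at most $C=O(1)$. These are the vertices of $X$, and two distinct classes are adjacent if $A$ has an edge between them. This gives (a).

For $U\subseteq V(X)$ let $Q_U$ be the incidence matrix between $\Gamma$ and the classes in $U$, so that $\|Q_U\|\le\sqrt C$. The $U\times W$ block of $X$ is entrywise at most $Q_U^{\top}AQ_W$. Its norm is therefore at most
\begin{equation}\label{eq:block}
C\eta+C^2\Delta\sqrt{|U||W|}/n .
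\end{equation}
Let $V_i$ be the set of vertices whose degree in $Y$ lies in $[2^i,2^{i+1})$. Then $|V_i|\le2Kn/2^i$. Put $\theta=2^{(i+j)/2}$. The $V_i\times V_j$ block of $Y$ has norm at most $2\theta$, by its row and column sums. By~\eqref{eq:block}, it also has norm at most $C\eta+2C^2\Delta K/\theta$. The smaller of the two bounds is at most $C\eta+2C\sqrt{\Delta K}=O(\sqrt{Kp}\log n)$. A matrix made of $m\times m$ blocks has norm at most $m$ times the largest norm of a block. Here $m=O(\log n)$, which proves (b).
\end{proof}

\section{\MAL\ is hard to approximate below twice the radius}\label{sec:hard}

Throughout this section we fix $r\le d\le a<2r$ with $a\ge3$, and we set
\[
h=\Big\lfloor\frac{a-1}2\Big\rfloor,\qquad \ell=\Big\lfloor\frac a2\Big\rfloor+1,\qquad \delta=\frac1{4\ell},\qquad t=4\ell(a+2)+2 .
\]
Then $h\ge1$, $2\le\ell\le r$, and $2\ell-2\le a\le2\ell-1$.

Let $I$ be an instance of \MR. We assume $N\ge t^\ell$; adding unconstrained variables achieves this and increases $\opt(I)$ by at most a constant. We also define $R_{xx}=\{(\sigma,\sigma):\sigma\in\Sigma\}$. Put
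\[
s=N|\Sigma|,\qquad q=s^\gamma,\qquad M=q^a,
\]
where $\gamma$ is a large integer constant. Constants hidden in $O(\cdot)$ depend on $(r,d,a)$ but not on $\gamma$. For any fixed $C,\varepsilon>0$, the inequality $C(s\log q)^C\le q^\varepsilon$ holds for all $s\ge2$ once $\gamma$ is large enough. We use finitely many inequalities of this kind, and we choose $\gamma$ to satisfy all of them.

\paragraph*{High-level construction}
We build a graph $G_I$ of radius $r$ and diameter $d$ with $\kappa(G_I,a)=\Theta(M\opt(I))$. Its first part is a \emph{frame} $F$. As in hardness proofs for spanners~\cite{Kortsarz,EP}, each variable has many terminals, and the edges kept at a terminal encode a list. We shape the frame so that its norm is about $q=M^{1/a}$. This is just enough for walks of length $a$ to connect $M^2$ pairs. The second part is the graph of Lemma~\ref{lem:X}. Since $a<2\ell$, its sparse subgraphs have norm much smaller than $q$, so few short walks can use them. The third part has constant size and sets the radius and the diameter.

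\paragraph*{Detailed construction of the frame}
The graph $F$ has the following vertices.
\begin{itemize}[nosep]
\item For each variable $x$, the set $T_x$ of the $M$ \emph{terminals} $(x,w)$ with $w\in[q]^a$.
\item For each $j\in[h]$, the \emph{level-$j$} vertices $(x,\sigma,w)$ with $x\in[N]$, $\sigma\in\Sigma$, and $w\in[q]^{a-2j}$.
\item If $a$ is even, a \emph{link} $\{(x,\sigma),(y,\tau)\}$ whenever $(\sigma,\tau)\in R_{xy}$. The case $x=y$ is included.
\end{itemize}
A vertex other than a link \emph{belongs to} the variable in its first coordinate. Write $w^-$ for the word $w$ without its last two letters. The edges are as follows.
\begin{itemize}[nosep]
\item \emph{Tree edges} join each terminal $(x,w)$ to $(x,\sigma,w^-)$ for every $\sigma$. They also join each vertex $(x,\sigma,w)$ of level below $h$ to $(x,\sigma,w^-)$.
\item \emph{Switch edges} join $(x,\sigma,w)$ to $(x,\tau,w)$ for $\sigma\ne\tau$.
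\item \emph{Top edges} depend on the parity of $a$. For odd $a$, they join distinct level-$h$ vertices $(x,\sigma,w)$ and $(y,\tau,w')$ whenever $(\sigma,\tau)\in R_{xy}$. For even $a$, they join each level-$h$ vertex $(x,\sigma,w)$ to all links containing $(x,\sigma)$, and they make the links a clique.
\end{itemize}
Words at level $h$ have length $a-2h$, which is $1$ for odd $a$ and $2$ for even $a$. The number of non-terminal vertices and the number of edges between them are both $O(s^4q^{a-1})$. Hence both are at most $M$.

\begin{lemma}\label{lem:frame}
The frame has the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item $\|F\|=O(sq)$, and so its maximum degree is $O(s^2q^2)$.
\item For $x\ne y$, every path from $T_x$ to $T_y$ has length at least $a$. If its length is $a$, then its second and penultimate vertices are $(x,\sigma,\cdot)$ and $(y,\tau,\cdot)$ with $(\sigma,\tau)\in R_{xy}$.
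\item Every vertex is within distance $\ell-1$ of at most two of the sets $T_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The tree edges of one symbol that go up to one given level form disjoint stars with $q^2$ leaves. So all tree edges together have norm at most $hsq$. The switch edges have maximum degree below $s$. For odd $a$, the top edges have maximum degree at most $sq$. For even $a$, there are at most $2s^2q^2+s^4$ top edges. In both cases their norm is $O(sq)$.

(b) Only top edges leave the set of vertices that belong to $x$. The path therefore uses at least $a-2h$ top edges; for even $a$ it must enter and leave the set of links. At least $h$ edges precede the first top edge, and at least $h$ edges follow the last one. If the length is $a$, the path climbs along $h$ tree edges with one symbol $\sigma$, uses exactly $a-2h$ top edges, and descends with one symbol $\tau$. By the definition of top edges, $(\sigma,\tau)\in R_{xy}$.

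(c) We have $\ell-1=h$ for odd $a$ and $\ell-1=h+1$ for even $a$. So a vertex within this distance of $T_x$ either belongs to $x$ or is a link containing a pair $(x,\sigma)$.
\end{proof}

\paragraph*{Lowering the diameter}
Place the graph $X$ of Lemma~\ref{lem:X} on the vertex set of $F$, in any way, and let $G_0=F\cup X$. Then $G_0$ has diameter at most $\ell$. Since $M\le|V(F)|\le2sM$ and $M^{1/\ell}\le q^{2-4\delta}$, the choice of $\gamma$ gives
\begin{gather}
\text{all degrees of $X$ are at most } q^{2-2\delta},\label{eq:deg}\\
\|Y\|\le q^{1-\delta}\text{ for every subgraph $Y$ of $X$ with at most $sM$ edges.}\label{eq:norm}
\end{gather}

\paragraph*{Setting the radius and the diameter}
Let $B(v)$ be the ball of radius $\ell-1$ around $v$ in $G_0$.

\begin{lemma}\label{lem:S}
One can find in polynomial time a set $S$ of $t^\ell$ vertices, pairwise at distance $\ell$ in $G_0$, such that $|S\cap B(v)|<t$ for every vertex $v$.
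\end{lemma}

\begin{proof}
By~\eqref{eq:deg} and Lemma~\ref{lem:frame}(a), the number of walks of length at most $\ell-1$ that start at $v$ and use an edge of $X$ is
\[
O\big(q^{2-2\delta}(s^2q^2)^{\ell-2}\big)\le q^{2\ell-2-\delta}\le Mq^{-\delta}.
\]
Choose $z_x\in T_x$ uniformly and independently for $x\in[t^\ell]$. For a fixed $v$, Lemma~\ref{lem:frame}(c) shows that $\Pr[z_x\in B(v)]\le q^{-\delta}$ for all but at most two $x$. So $B(v)$ contains at least $t$ chosen vertices with probability $O(q^{-\delta(t-2)})=O(q^{-a-2})$. There are at most $q^{a+1}$ choices of $v$. Moreover, for $x\ne y$, Lemma~\ref{lem:frame}(b) gives $\Pr[z_y\in B(z_x)]\le q^{-\delta}$. The total probability of failure is $O(q^{-\delta})<1$. Thus $S$ exists. As its size is constant, exhaustive search finds it.
\end{proof}

Let $W_j$ be the Hamming graph on $[t]^j$, in which two words are adjacent if they differ in exactly one position. We finish the construction in three steps.
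\begin{enumerate}[nosep]
\item Identify $S$ with $[t]^\ell$ and add the edges of $W_\ell$ to $G_0$. Call the result $G_1$.
\item Glue a copy of $W_r$ to $G_1$ by identifying each $z\in S$ with $(z,1,\dots,1)$. Call the result $G_2$.
\item Attach a pendant path of length $d-r$ to any vertex of $G_2$. The result is $G_I$.
\end{enumerate}
These steps add $O(1)$ vertices and edges. So $G_I$ is computable in polynomial time and has $n\le(N+2)M\le2sM$ vertices.

\begin{lemma}\label{lem:diam}
The graph $G_I$ has radius $r$ and diameter $d$.
\end{lemma}

\begin{proof}
First we show that each vertex $v$ of $G_1$ is at distance $\ell$ in $G_1$ from some $z\in S$. Since $|S\cap B(v)|<t$, we can choose $z$ to differ in every position from every word of $S\cap B(v)$. Suppose that a path of length less than $\ell$ leads from $v$ to $z$. Its first vertex $z'$ in $S$ lies in $B(v)$. After $z'$ it uses only edges of $W_\ell$, because distinct vertices of $S$ are at distance $\ell$ in $G_0$. But $z'$ and $z$ are at distance $\ell$ in $W_\ell$, a contradiction.

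Writing each vertex $v$ of $G_1$ as $(v,1,\dots,1)$ makes $G_2$ a subgraph of the Cartesian product of $G_1$ and $W_{r-\ell}$. Given a vertex $(v,w)$ of $G_2$, take $z$ as above and a word $w'$ that differs from $w$ in every position. Then $(z,w')$ is a vertex of $G_2$ at distance at least $\ell+(r-\ell)=r$ from $(v,w)$. On the other hand, $G_1$ has diameter at most $\ell$, the graph $W_r$ has diameter $r$, and each vertex of $W_r$ is within distance $r-\ell$ of $S$. Hence all eccentricities in $G_2$ equal $r$. Since $d-r\le r$, the pendant path keeps the radius at $r$ and makes the diameter $d$.
\end{proof}

We now prove the two directions of the reduction.

\begin{lemma}\label{lem:upper}
$\kappa(G_I,a)=O(M\opt(I))$.
\end{lemma}

\begin{proof}
Let $L$ be an optimum cover. Keep all edges of $F$ between non-terminals. At each terminal of $T_x$, keep the tree edges whose symbols are in $L(x)$. This gives a subgraph $F'$ with at most $(\opt(I)+1)M$ edges.

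Let $u$ and $v$ belong to $x$ and $y$, possibly with $x=y$. Choose $(\sigma,\tau)\in R_{xy}\cap(L(x)\times L(y))$. In $F'$, the vertex $u$ is within distance $h$ of a level-$h$ vertex $(x,\sigma,\cdot)$. Indeed, a terminal needs $h$ tree edges, and any other vertex needs at most one switch edge and $h-1$ tree edges. The same holds for $v$ and $(y,\tau,\cdot)$. These two level-$h$ vertices are within distance $a-2h$, so $u$ and $v$ are within distance $a$. If $a$ is even, every vertex is within distance $h+1$ of some link, and so within distance $h+2\le a$ of all links. Thus $F'$ has diameter at most $a$.

For each of the $O(1)$ vertices outside $F$, add a breadth-first search tree of $G_I$ rooted at that vertex. Since $d\le a$, the result is a spanning subgraph of diameter at most $a$. The trees add $O(NM)$ edges, and $N\le\opt(I)$. Observation~\ref{obs:mu} completes the proof.
\end{proof}

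\begin{lemma}\label{lem:lower}
$\kappa(G_I,a)\ge\mu(G_I,a)\ge M\opt(I)/2$.
\end{lemma}

\begin{proof}
Let $H$ be a spanning subgraph of $G_I$ with diameter at most $a$ and with $m$ edges. Since $\opt(I)\le s$, we may assume $m\le sM$. Let $Y$ consist of the edges of $H$ outside $F$. All but $O(1)$ of them lie in $X$, so $\|Y\|=O(q^{1-\delta})$ by~\eqref{eq:norm}. Also $\|H\|\le\|F\|+\|Y\|=O(sq)$.

Call a pair of vertices \emph{bad} if it is joined by a walk in $H$ of length at most $a$ that uses an edge of $Y$. The number of bad pairs is at most
\[
\sum_{j=1}^a\sum_{i=1}^j\mathbf 1^{\top}H^{i-1}YH^{j-i}\mathbf 1
=O\big(n\,q^{1-\delta}(sq)^{a-1}\big)
=O\big(s^aq^{-\delta}M^2\big)\le\frac{M^2}4 .
\]
Choose $u_x\in T_x$ uniformly and independently for all $x\in[N]$. The probability that two chosen terminals form a bad pair is at most $1/4$. Let $L(x)$ be the set of symbols of the tree edges of $H$ at $u_x$. The expectation of $\sum_x|L(x)|$ is at most $m/M$. By Markov's inequality, some choice has no bad pair and satisfies $\sum_x|L(x)|\le2m/M$.

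For this choice and any $x\ne y$, a shortest path from $u_x$ to $u_y$ in $H$ has length at most $a$ and lies in $F$. By Lemma~\ref{lem:frame}(b), the set $L(x)\times L(y)$ meets $R_{xy}$. So $L$ is a cover, and $\opt(I)\le2m/M$.
\end{proof}

\begin{theorem}\label{thm:hard}
Let $r\le d\le a<2r$ and $a\ge3$. Then $\MAL(r,d,a)$ is NP-complete. Moreover, it has no polynomial-time approximation with ratio
\begin{enumerate}[label=(\alph*),nosep]
\item $\log^cn$, for any $c>0$, unless $\mathrm P=\mathrm{NP}$;
\item $2^{\log^{1-\varepsilon}n}$, for any $\varepsilon\in(0,1)$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\mathrm{polylog}\,n})$;
\item $n^\varepsilon$, for some $\varepsilon=\varepsilon(r,d,a)>0$, if the Projection Games Conjecture holds and $\mathrm P\ne\mathrm{NP}$.
\end{enumerate}
The same statements hold for the problem of computing $\mu(G,a)$.
\end{theorem}

\begin{proof}
Membership in NP is clear. Apply Lemma~\ref{lem:minrep} and then our construction to a \LC\ instance of size $\nu$. By Lemma~\ref{lem:diam} we get a graph of radius $r$ and diameter $d$, with $n=\nu^{O(1)}$ vertices. If the value is $1$, then $\kappa$ and $\mu$ are $O(MN)$ by Lemma~\ref{lem:upper}. If the value is at most $1/g(\nu)$, then they are $\Omega(MN\sqrt{g(\nu)})$ by Lemma~\ref{lem:lower}. Theorem~\ref{thm:lc}(a), with exponent $2c+1$, gives (a) and NP-hardness. Theorem~\ref{thm:lc}(b), with $\varepsilon/2$ in place of $\varepsilon$, gives (b). The conjecture gives (c) in the same way.
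\end{proof}

\section{A polynomial-time algorithm from twice the radius on}\label{sec:alg}

In this section we fix $a\ge1$ and $c\ge0$, and $O(1)$ denotes a computable bound that depends only on $a$ and $c$. We show that a labeling with at most $2n+c$ labels consists of a forest that gathers information, a forest that distributes it, and a part of constant size that connects them. The algorithm guesses this last part.

We regard a set $D$ of time-edges as a multigraph on $V$. Its \emph{rank} is its number of edges, minus its number of vertices, plus its number of components. The rank is nonnegative and is the sum of the ranks of the components. \emph{Time reversal} replaces each label $t$ by $a+1-t$, and so reverses all temporal paths. We also use that a walk with strictly increasing labels contains a temporal path with the same ends.

\subsection{Splitting a labeling into two near-forests}

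\begin{lemma}\label{lem:reach}
In a connected multigraph of time-edges with labels in $[a]$ and rank $\rho$, some vertex reaches at most $1+a+\rho$ vertices.
\end{lemma}

\begin{proof}
We use induction on $a$. For $a=0$ there is only one vertex. Otherwise delete the $m$ time-edges with label $a$. Let $Q_1,\dots,Q_j$ be the resulting components, with ranks $\rho_1,\dots,\rho_j$. Then $\rho=\sum_i\rho_i+m-(j-1)$. Contract the components, take a spanning tree, and choose $Q_i$ of degree at most $1$ in this tree. At most $1+m-(j-1)\le1+\rho-\rho_i$ deleted time-edges meet $Q_i$. By induction, some vertex of $Q_i$ reaches at most $a+\rho_i$ vertices before time $a$. Each deleted time-edge that meets $Q_i$ adds at most one more.
\end{proof}

From now on, let $\lambda$ be a temporally connected labeling of $G$ with age at most $a$ and $|\lambda|\le2n+c$. Counting the components of an initial and a final part of a schedule is a classical device in gossip theory~\cite{Bumby,KS}. We cut at a point where the two counts are balanced.

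\begin{lemma}\label{lem:split}
There are a time $\tau\in[a]$, a partition of the time-edges of $\lambda$ into sets $D^-$ and $D^+$, and vertex sets $Z^-,Z^+$ of size $O(1)$ such that
\begin{enumerate}[label=(\alph*),nosep]
\item the labels in $D^-$ are at most $\tau$, and those in $D^+$ are at least $\tau$;
\item $|D^-|\le n+O(1)$ and $|D^+|\le n+O(1)$;
\item every vertex reaches $Z^-$ in $D^-$, and every vertex is reached from $Z^+$ in $D^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sort the time-edges by label, breaking ties arbitrarily. Let $D^-$ be a prefix and $D^+$ the rest, with $p^-$ and $p^+$ components. Then (a) holds for some $\tau$, and every temporal path is a path in $D^-$ followed by a path in $D^+$. As the prefix grows, $p^--p^+$ falls from $n-1$ to $1-n$ in steps of at most $2$. Choose a prefix with $p^--p^+\in\{0,1\}$.

The ranks of $D^-$ and $D^+$ add up to $|\lambda|-2n+p^-+p^+\le c+2p^-$. So some component of $D^-$ has rank at most $c+2$. By Lemma~\ref{lem:reach}, some vertex reaches in $D^-$ only a set $Z^+$ of at most $a+c+3$ vertices. This vertex reaches all of $V$ in $\lambda$. Hence every vertex is reached from $Z^+$ in $D^+$, and $p^+\le|Z^+|$. It follows that $p^-$ and both ranks are $O(1)$, which gives (b).

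Finally, apply Lemma~\ref{lem:reach}, with time reversed, to a component of $D^+$. It gives a vertex that is reached in $D^+$ only from a set $Z^-$ of size $O(1)$. Every vertex must therefore reach $Z^-$ in $D^-$.
\end{proof}

For $v\notin Z^-$, choose a temporal path in $D^-$ from $v$ to $Z^-$ whose first label is as large as possible. Denote its first time-edge by $e(v)=(v\pi(v),t(v))$, and call $\pi(v)$ the \emph{parent} of $v$. If $\pi(v)\notin Z^-$, then $t(\pi(v))>t(v)$. So the time-edges $e(v)$ are distinct and form a forest of depth at most $a$ with roots $Z^-$. By Lemma~\ref{lem:split}(b), only $O(1)$ time-edges of $D^-$ lie outside this forest.

A vertex set is \emph{$D^-$-closed} if it contains $Z^-$, both ends of each of these other time-edges, and all ancestors of its members. Every set of size $O(1)$ lies in a $D^-$-closed set of size $O(1)$. The definitions give the following.

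\begin{observation}\label{obs:pendant}
Let $K$ be $D^-$-closed and let $v\notin K$. The subtree rooted at $v$ is disjoint from $K$, and $e(v)$ is the only time-edge of $D^-$ that leaves it. All other time-edges of $D^-$ at $v$ lead to children of $v$ and have labels less than $t(v)$.
\end{observation}

Time reversal gives a forest in $D^+$ with roots $Z^+$, a notion of $D^+$-closed set, and the analogous observation.

\subsection{A constant number of meeting points suffices}

The two forests share almost all their vertices, and their edges can be traversed in both directions. A temporal path might therefore pass from $D^-$ to $D^+$ anywhere in $G$. We show that $O(1)$ places are enough.

A \emph{state} is a pair $(v,t)$ with $v\in V$ and $t\in\{\tau-1,\tau\}$. Let $A(x)$ be the set of states $(v,t)$ such that $x$ reaches $v$ in $D^-$ using labels at most $t$. Let $B(y)$ be the set of states $(v,t)$ such that $v$ reaches $y$ in $D^+$ using labels greater than $t$. A temporal path uses the label $\tau$ at most once. Splitting it into its two parts therefore shows that
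\begin{equation}\label{eq:meet}
A(x)\cap B(y)\ne\emptyset\qquad\text{for all }x,y\in V.
\end{equation}

\begin{lemma}\label{lem:meet}
There is a set $\Omega$ of $O(1)$ states that meets $A(x)\cap B(y)$ for all $x,y\in V$.
\end{lemma}

\begin{proof}
Let $P(x)$ be the smallest $D^-$-closed set containing $x$. Let $b=O(1)$ bound the sizes of all these sets and of their counterparts for $D^+$. Suppose that a temporal path in $D^-$ from $x$ visits some $v\notin P(x)$. By Observation~\ref{obs:pendant}, it arrives through $e(v)$ and cannot continue. Hence $v$ is its only vertex outside $P(x)$, and $\pi(v)\in P(x)$. Group all such vertices $v$ by the pair $(\pi(v),t(v))$. We obtain at most $ab$ groups, the \emph{bunches} of $x$. In the same way, each $y$ has at most $ab$ bunches with respect to $D^+$.

Put $L_i=(3ab)^i$. Obtain $A^*(x)$ from $A(x)$ by deleting the states whose vertex lies in a bunch of size greater than $L_{2ab}$. Define $B^*(y)$ likewise. These sets have size at most some $\beta=O(1)$. We first prove that $A^*(x)\cap B^*(y)\ne\emptyset$.

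Fix $x$ and $y$. Together they have at most $2ab$ bunches. So for some $i\in\{0,\dots,2ab\}$, none of these bunches has its size in $(L_i,L_{i+1}]$. Call a bunch \emph{large} if its size exceeds $L_{i+1}$. Obtain $A'$ from $A(x)$ by deleting the states in large bunches of $x$, and obtain $B'$ from $B(y)$ likewise. Then $A'\subseteq A^*(x)$ and $B'\subseteq B^*(y)$. Each of $A'$ and $B'$ involves at most $m:=2abL_i$ vertices, while a large bunch has more than $m+a$ vertices.

\medskip
\noindent\emph{Claim. For every set $W$ of at most $m+a$ vertices there are a vertex $x'$ and a set $Q\subseteq V\setminus W$ with $|Q|\le a$ such that each state of $A(x')\setminus A'$ has its vertex in $Q$.}

\medskip
If $x$ has no large bunch, take $x'=x$ and $Q=\emptyset$. Otherwise take a large bunch of $x$ with the greatest label, and let $u\in P(x)$ be the common parent of its members. The subtrees of the members are disjoint, so some member $v$ has a subtree that avoids $W$. Descend from $v$, always moving to a child with the greatest label, until a leaf $x'$ is reached. Let $Q$ consist of the vertices visited. Their labels are distinct, so $|Q|\le a$.

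By Observation~\ref{obs:pendant} and the choice of children, a temporal path in $D^-$ from $x'$ can only climb through $Q$. If it leaves $Q$, it does so by arriving at $u$ at time $t(v)$. The vertex $x$ reaches $u$ before time $t(v)$. So each state of $A(x')$ whose vertex $w$ is outside $Q$ lies in $A(x)$. If such a $w$ is in a bunch of $x$, the path from $u$ enters it through $e(w)$, and thus $t(w)>t(v)$. This bunch is not large, by the choice of $v$. The claim follows.

\medskip
Apply the claim with $W$ the vertex set of $B'$, obtaining $x'$ and $Q$. Then apply its time reversal to $y$, with $W$ the union of $Q$ and the vertex set of $A'$, obtaining $y'$ and $Q'$. By~\eqref{eq:meet} there is a state in $A(x')\cap B(y')$. Its vertex lies in $Q$ or occurs in $A'$, so it is not in $Q'$. Hence the state lies in $B'$. Its vertex is then not in $Q$, so the state also lies in $A'$. This proves $A^*(x)\cap B^*(y)\ne\emptyset$.

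We finish with the standard branching argument for hitting sets. Each $A^*(x)$ contains an inclusion-minimal set that meets all the sets $B^*(y)$, and this minimal set has size at most $\beta$. All such minimal sets occur in the following search tree of depth at most $\beta$: start from the empty set, pick some $B^*(y)$ that is not yet met, and branch on which of its at most $\beta$ states to add. So there are $O(1)$ of them, and we let $\Omega$ be their union.
\end{proof}

\subsection{The algorithm}

\begin{definition}[core]
A \emph{core} of $G$ consists of sets $K^-,K^+\subseteq V$, functions $\alpha\colon K^-\to\{0,\dots,a\}$ and $\omega\colon K^+\to\{0,\dots,a\}$, and a set $C\subseteq E\times[a]$ such that:
\begin{enumerate}[label=(C\arabic*),nosep]
\item for all $u\in K^-$ and $w\in K^+$ we have $\alpha(u)\le\omega(w)$, and $u$ reaches $w$ in $C$ using labels in $(\alpha(u),\omega(w)]$;
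\item every $v\notin K^-$ is joined in $G$ to some $u\in K^-$ by a path of length at most $\alpha(u)$ that has no other vertex in $K^-$;
\item every $v\notin K^+$ is joined in $G$ to some $w\in K^+$ by a path of length at most $a-\omega(w)$ that has no other vertex in $K^+$.
\end{enumerate}
Its \emph{size} is $|C|+|K^-|+|K^+|$, and its \emph{cost} is $|C|+(n-|K^-|)+(n-|K^+|)$.
\end{definition}

\begin{lemma}\label{lem:build}
From a core of cost $k$ one can compute in polynomial time a temporally connected labeling with age at most $a$ and at most $k$ labels.
\end{lemma}

\begin{proof}
For $v\notin K^-$, let $\alpha(v)\ge0$ be the maximum of $\alpha(u)$ minus the length of the path, over all paths as in (C2). If $v'$ follows $v$ on a best path, then $\alpha(v')\ge\alpha(v)+1$. Give the edge $vv'$ the label $\alpha(v)+1$. With these at most $n-|K^-|$ labels, each vertex reaches some $u\in K^-$ by time $\alpha(u)$. Symmetrically, at most $n-|K^+|$ labels let each vertex be reached from some $w\in K^+$ after time $\omega(w)$. By (C1), adding $C$ makes the graph temporally connected.
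\end{proof}

\begin{lemma}\label{lem:core}
The graph $G$ has a core of size $O(1)$ and cost $|\lambda|$.
\end{lemma}

\begin{proof}
Choose a $D^-$-closed set $K^-$ and a $D^+$-closed set $K^+$, both of size $O(1)$ and both containing all vertices that occur in $\Omega$. From $\lambda$ delete $e(v)$ for every $v\notin K^-$, and delete the corresponding forest time-edge of $D^+$ for every $v\notin K^+$. Let $C$ be what remains. As $D^-$ and $D^+$ are disjoint,
\[
|C|=|\lambda|-(n-|K^-|)-(n-|K^+|)=O(1).
\]

If $u\in K^-$ has children outside $K^-$, let $x_u$ be one of them with the greatest label, and put $\alpha(u)=t(x_u)$. Otherwise put $x_u=u$ and $\alpha(u)=0$. The forest path from a vertex $v\notin K^-$ to its first ancestor $u\in K^-$ has increasing labels that are at most $\alpha(u)$. This proves (C2).

Similarly, if $w\in K^+$ has children outside $K^+$ in the forest of $D^+$, let $y_w$ be one with the least label, and let $\omega(w)+1$ be that label. Otherwise put $y_w=w$ and $\omega(w)=a$. Then (C3) holds.

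For (C1), take a state $(v,t)\in\Omega\cap A(x_u)\cap B(y_w)$, and consider a path in $D^-$ that witnesses $(v,t)\in A(x_u)$. Since $v\in K^-$, Observation~\ref{obs:pendant} shows that the path starts with $e(x_u)$ if $x_u\ne u$, and that it stays in $K^-$ from $u$ on. Hence $\alpha(u)\le t$, and $u$ reaches $v$ in $C$ with labels in $(\alpha(u),t]$. Symmetrically $t\le\omega(w)$, and $v$ reaches $w$ in $C$ with labels in $(t,\omega(w)]$. Joining the two paths proves (C1).
\end{proof}

\begin{theorem}\label{thm:alg}
There are a computable function $f$ and an algorithm that, given $G$, $a$, and $c\ge0$, decides in time $n^{f(a,c)}$ whether $\kappa(G,a)\le2n+c$. If so, it returns an optimum labeling.
\end{theorem}

\begin{proof}
Enumerate all tuples $(K^-,K^+,\alpha,\omega,C)$ up to the size bound of Lemma~\ref{lem:core}. Test (C1) by scanning the time-edges in order of their labels, and test (C2) and (C3) by breadth-first search. By Lemma~\ref{lem:build}, every core has cost at least $\kappa(G,a)$. If $\kappa(G,a)\le2n+c$, then by Lemma~\ref{lem:core} some enumerated core has cost exactly $\kappa(G,a)$. Lemma~\ref{lem:build} turns a cheapest core into an optimum labeling.
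\end{proof}

We can now state the full classification.

\begin{theorem}\label{thm:dichotomy}
Let $(r,d,a)$ be admissible. If $a\ge2r$ or $a=1$, then $\MAL(r,d,a)$ can be solved optimally in polynomial time. In all other cases it is NP-complete.
\end{theorem}

\begin{proof}
If $a=1$, then $G$ is complete and every edge needs one label. If $a\ge2r$, let $K^-=K^+$ consist of one vertex of eccentricity $r$, and let $\alpha=\omega=r$ and $C=\emptyset$. This is a core of cost $2n-2$, so Theorem~\ref{thm:alg} applies with $c=0$. The triples with $3\le a<2r$ are covered by Theorem~\ref{thm:hard}. The only remaining triple is $(2,2,2)$. It is NP-hard by the reduction from \textsc{Set Cover} in~\cite{CDO}, whose graphs have diameter $2$ and no universal vertex.
\end{proof}

\section{Concluding remarks}

For fixed $r\ge2$, one unit of time separates two very different problems. At age $2r$ the optimum can be computed exactly, while at age $2r-1$ it is as hard to approximate as \MR.

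Two questions remain open. First, the exponent in Theorem~\ref{thm:alg} depends on $a$. Can $\kappa(G,a)$ be computed in polynomial time for all $a\ge2r$ when $a$ is part of the input? Only the values $2n-4$, $2n-3$, and $2n-2$ are possible, and Labahn's description of minimum gossip schemes~\cite{Labahn} may be a starting point. Second, the polynomial factor in Theorem~\ref{thm:hard}(c) rests on the Projection Games Conjecture. Can it be proved for a fixed age assuming only $\mathrm P\ne\mathrm{NP}$?

\end{document}
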